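\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bK}{\overline{K}_1}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The $\tau$-function of the non-commutative quadrilateral lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

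\begin{abstract}
Quadrilateral lattices over any ring have a universal $\tau$-function, which is necessarily abelian. For $\bar\partial$ data in any Banach algebra we identify its image in the Hausdorff quotient of $K_1$ with a Fredholm determinant. For $d\times d$ matrices and lattices of dimension at least three, we prove that this single scalar function determines a generic solution of the matrix Darboux equations up to gauge and transposition.
\end{abstract}
\maketitle

\section{Introduction}

Multidimensional lattices with planar faces \cite{MQL} are governed by the discrete Darboux equations, which Bogdanov and Konopelchenko \cite{BoKo} obtained by nonlocal $\bar\partial$-dressing. Over a field these equations have a $\tau$-function \cite{DS-sym}. Doliwa \cite{tauQL} proved that for scalar $\bar\partial$ data it equals, up to an elementary factor, the Fredholm determinant of the dressing equation. Related identities are known for conjugate nets \cite{tau-cn}, for the Hirota--Miwa system \cite{Desargues} and for local matrix $\bar\partial$ problems \cite{BGO}.

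Neither the geometry \cite{gaql,ABS} nor the dressing \cite{BoKo} needs commutative coefficients, but the usual definition of $\tau$ does. The paper \cite{tauQL} ends by suggesting that no $\tau$-function can be defined over a general division ring, and the later treatment \cite{DLW} uses it only in the commutative case. We settle this question and remove commutativity from the theorem of \cite{tauQL}. There are three results.
\begin{enumerate}
\item Over every ring a $\tau$-function exists with values in an explicit abelian group, and every group-valued $\tau$-function comes from it (Theorem~\ref{th:univ}).
\item For $\bar\partial$ data in an arbitrary Banach algebra $\cA$, its image in the Hausdorff quotient of $K_1(\cA)$ is a Fredholm determinant times an elementary factor (Theorem~\ref{th:Fred}). The algebra need not have a trace, and the dressing operator need not be compact.
\item For $\cA=\Mat_d(\CC)$ and lattice dimension $N\geq3$, generically nothing is lost in passing to this abelian object. One scalar function determines all $N(N-1)d^2$ rotation coefficients up to gauge and transposition (Theorem~\ref{th:rec}). So does the Fredholm determinant of a generic matrix $\bar\partial$ problem (Corollary~\ref{cor:rec}).
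\end{enumerate}

Scalar $\tau$-functions of matrix systems are familiar, see \cite{BK-mKP} and the recent work \cite{Rodriguez} on Fredholm determinants and the non-abelian Hirota--Miwa system. Banach algebra coefficients in Sato's theory are studied in \cite{DGP}. Our determinant combines Hilbert's passage to the limit from finite matrices (see \cite{GGK}) with ideas from \cite{Dieudonne,FK,HS,Thomsen}. The closest precedent we know for the third result is Loewy's theorem \cite{Loewy} that principal minors determine a generic matrix up to diagonal similarity and transposition, which corresponds to $d=1$. Here only minors made of whole blocks are available. Recovering a Grassmannian from determinants is also the idea behind the work \cite{BV} on the theta map of vector bundles.

Section~\ref{sec:dbar} sets up the dressing over a Banach algebra. Section~\ref{sec:tau} proves the first two results, and Section~\ref{sec:rec} the third. The rest of this Introduction fixes the equations.

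Let $\cA$ be an associative unital ring with group of units $\cA^\times$. Let $T_i$ be the shift in $n_i$, where $n\in\ZZ^N$ and $N\geq2$, and put $\Delta_i=T_i-1$. The normalized tangent vectors of the lattice lie in a right $\cA$-module and satisfy
\begin{equation}\label{eq:lin}
\Delta_i\bX_j=\bX_i\,q_{ij},\qquad i\neq j,
\end{equation}
where $q_{ij}=T_iQ_{ji}$ in the notation of \cite{tauQL,gaql}. The Darboux equations and the potentials $\rho_i\in\cA^\times$ are given by \cite{gaql}
\begin{equation}\label{eq:Darboux}
\Delta_kq_{ij}=q_{ik}\,T_iq_{kj},\qquad T_j\rho_i=\rho_i(1-q_{ij}q_{ji}),\qquad i,j,k\text{ distinct}.
\end{equation}
Put $S_{ii}=\rho_i$ and $S_{ij}=-\rho_iq_{ij}$. Then \eqref{eq:Darboux} is equivalent to
\begin{equation}\label{eq:S}
T_kS_{ij}=S_{ij}-S_{ik}S_{kk}^{-1}S_{kj},\qquad i,j\neq k,
\end{equation}
a form used over fields in \cite{BS}. For $i=j$ this is the equation for $\rho_i$. For $i\neq j$ it reads $(1-q_{ik}q_{ki})T_kq_{ij}=q_{ij}+q_{ik}q_{kj}$, which is the pair of Darboux equations for $T_kq_{ij}$ and $T_iq_{kj}$ in solved form. By a \emph{solution} we mean a solution of \eqref{eq:S} with all $S_{kk}$ invertible.

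We regard $S_{ii}$ as living on edges and $S_{ij}$, $i\ne j$, on faces. A \emph{box} is a product of integer intervals. Two steps of \eqref{eq:S} give a Schur complement with respect to a $2\times2$ block, whatever their order. Hence a solution on a finite box is determined by its \emph{Goursat data}, the values on the coordinate axes and planes through the lowest corner. These are arbitrary, subject to invertibility of the resulting $S_{kk}$.

Every solution on a box extends to any larger box. To add a layer in direction $k$, put $S_{kk}=1$ and $S_{ik}=S_{ki}=0$ in it, and keep the other $S_{ij}$ constant across it.

\section{The $\bar\partial$-dressing method over a Banach algebra}\label{sec:dbar}

Let $\cA$ be a complex Banach algebra with $\|1\|=1$. Fix $2N$ distinct marked points $\lambda_i^\pm\in\CC$ and put
\[
L_i(\lambda)=\frac{\lambda-\lambda_i^-}{\lambda-\lambda_i^+},\qquad \eta_i=L_i-1,\qquad G=\prod_jL_j^{n_j},\qquad G_i=\prod_{j\neq i}L_j^{n_j}.
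\]
A \emph{$\bar\partial$ datum} is a continuous map $R_0:\CC^2\to\cA$ such that, for every $m$,
\begin{equation}\label{eq:decay}
\|R_0(\lambda,\lambda')\|\leq C_m\,w(\lambda)^mw(\lambda')^m,\qquad w(\lambda)=\min_{i,\pm}\Big\{\frac1{1+|\lambda|},\,|\lambda-\lambda_i^\pm|\Big\}.
\end{equation}
Following \cite{BoKo}, set $R(\lambda,\lambda';n)=G(\lambda)^{-1}R_0(\lambda,\lambda')G(\lambda')$. The $\bar\partial$ problem
\[
\bar\partial\chi=\bar\partial\eta+\int_\CC R(\lambda,\lambda')\chi(\lambda')\,d\lambda'\wedge d\bar\lambda',\qquad (\chi-\eta)(\infty)=0,
\]
is the integral equation $(1+K)\chi=\eta$, where
\[
(K\chi)(\lambda)=\int_\CC K(\lambda,\lambda')\chi(\lambda')\,d\lambda'\wedge d\bar\lambda',\qquad
K(\lambda,\lambda')=\frac1{2\pi i}\int_\CC\frac{R(\zeta,\lambda')}{\lambda-\zeta}\,d\zeta\wedge d\bar\zeta .
\]
Our signs and constant factors differ slightly from those of \cite{tauQL}.

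The Cauchy transform is bounded from $L^1\cap L^\infty$ to $C_0$. So the kernel $K$ is continuous on $\hat\CC\times\hat\CC$ and is $O(w(\lambda')^m)$ for every $m$. Let $\cE$ be the right $\cA$-module of $\cA$-valued functions on $\hat\CC$ that are continuous away from the marked points and have at most power growth there. Then $K$ maps $\cE$ into $C(\hat\CC;\cA)$.

We call $n$ \emph{regular} if $1+K(n)$ is invertible on $C(\hat\CC;\cA)$, and hence on $\cE$. This is the unique solvability assumed in \cite{tauQL}. It holds on any given finite box when $R_0$ is small. At regular points put $\chi_j=(1+K)^{-1}\eta_j$.

The next lemma is the one of \cite{tauQL}, and it does not use commutativity.

\begin{Lem}\label{lem:evol}
Let $\nu_i(\chi)=(K\chi)(\lambda_i^-)$. Then, as kernels and as operators on $\cE$,
\begin{equation}\label{eq:evol}
L_i\,(T_iK)\,L_i^{-1}=K+\eta_i\nu_i .
\end{equation}
\end{Lem}
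\begin{proof}
Insert $T_iR(\zeta,\lambda')=L_i(\zeta)^{-1}R(\zeta,\lambda')L_i(\lambda')$ into the definition of $K$ and use
\[
\frac{L_i(\lambda)}{L_i(\zeta)(\lambda-\zeta)}=\frac1{\lambda-\zeta}+\frac{\eta_i(\lambda)}{\lambda_i^--\zeta}.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:dress}
On a box of regular points the functions
\begin{equation}\label{eq:Sdress}
S_{ij}=-\chi_j(\lambda_i^-)\,\frac{G_i(\lambda_i^-)}{G_j(\lambda_j^+)}
\end{equation}
form a solution, and $\psi_j=\chi_jG/G_j(\lambda_j^+)$ satisfy \eqref{eq:lin}.
\end{Prop}
\begin{proof}
Let $n$ and $n+e_k$ be regular. By \eqref{eq:evol},
\begin{equation}\label{eq:fact}
L_k(1+T_kK)L_k^{-1}=(1+K)(1+\chi_k\nu_k).
\end{equation}
So $1+\chi_k\nu_k$ is invertible, and therefore so is the element $1+\nu_k(\chi_k)$ of $\cA$. Since $K\chi_k=\eta_k-\chi_k$ and $\eta_k(\lambda_k^-)=-1$,
\begin{equation}\label{eq:pivot}
1+\nu_k(\chi_k)=-\chi_k(\lambda_k^-).
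\end{equation}
Thus $S_{kk}$ is invertible. For $j\neq k$, formula \eqref{eq:evol} and partial fractions give
\[
(1+K+\eta_k\nu_k)(L_kT_k\chi_j)=L_k\eta_j=L_k(\lambda_j^+)\,\eta_j+\eta_j(\lambda_k^+)\,\eta_k .
\]
Hence $L_kT_k\chi_j=L_k(\lambda_j^+)\chi_j+\chi_kc$ for some $c\in\cA$. The left side vanishes at $\lambda_k^-$, which determines $c$:
\[
L_kT_k\chi_j=L_k(\lambda_j^+)\big(\chi_j-\chi_k\,\chi_k(\lambda_k^-)^{-1}\chi_j(\lambda_k^-)\big).
\]
This says that $\Delta_k\psi_j=-\psi_kS_{kk}^{-1}S_{kj}$. Its value at $\lambda_i^-$, $i\neq k$, is \eqref{eq:S}.
\end{proof}

\section{The $\tau$-function and the Fredholm determinant}\label{sec:tau}

We first find the group in which a $\tau$-function can take values. For a ring $\cA$, let $V(\cA)\subset\cA^\times$ be generated by the elements $(1-ab)(1-ba)^{-1}$ with $1-ab$ invertible. This subgroup is well known in algebraic $K$-theory \cite{MM}. Taking $a=u^{-1}-v$ and $b=u$ for units $u,v$ gives $vu(uv)^{-1}$. Hence $V(\cA)$ contains all commutators, and $W(\cA)=\cA^\times/V(\cA)$ is an abelian group.

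\begin{Th}\label{th:univ}
(i) Every solution has a $W(\cA)$-valued function $\tau$, unique up to a constant factor, such that $T_i\tau=\tau\rho_i$ in $W(\cA)$.

(ii) Let $\Gamma$ be any group and $f_1,\dots,f_N:\cA^\times\to\Gamma$ any maps. Suppose that for every solution the equations $T_i\tau=\tau f_i(\rho_i)$ can be solved in $\Gamma$. Then $f_i=f_i(1)\,\varphi$, where $\varphi:\cA^\times\to\Gamma$ is a homomorphism that factors through $W(\cA)$.
\end{Th}
\begin{proof}
On a face with $\rho_i=y$, $\rho_j=x$, $q_{ij}=a$ and $q_{ji}=b$, the compatibility condition is
\begin{equation}\label{eq:comp}
f_i(y)\,f_j\big(x(1-ba)\big)=f_j(x)\,f_i\big(y(1-ab)\big).
\end{equation}
It holds for the quotient map onto $W(\cA)$, which proves (i).

A single face extends to a solution. So in (ii) the identity \eqref{eq:comp} holds for all units $x,y$ and all $a,b$ with $1-ab$ invertible. The case $a=b=0$ shows that $f_i(y)$ commutes with $f_j(x)$. Therefore
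\[
f_j(x)^{-1}f_j\big(x(1-ba)\big)=f_i(y)^{-1}f_i\big(y(1-ab)\big).
\]
Taking $b=1$ and $a=1-u$, we see that $\varphi(u)=f_i(y)^{-1}f_i(yu)$ depends on neither $y$ nor $i$. So $\varphi$ is a homomorphism, $f_i=f_i(1)\varphi$, and $\varphi(1-ab)=\varphi(1-ba)$.
\end{proof}

\begin{Rem}
In a division ring $\mathbb D$ the elements $1-ab$ and $1-ba$ are conjugate. So $W(\mathbb D)=\mathbb D^\times/[\mathbb D^\times,\mathbb D^\times]$ is the target of the Dieudonn\'e determinant. A $\tau$-function with values in this group always exists. One with values in $\mathbb D^\times$ exists for all solutions only if $\mathbb D$ is commutative, as suggested in \cite{tauQL}.
\end{Rem}

Now let $\cA$ again be a Banach algebra. Write $[M]$ for the class of an invertible matrix in the abelian group $K_1(\cA)=GL(\cA)/[GL(\cA),GL(\cA)]$. We use two standard consequences of the Whitehead lemma. The class of a block triangular matrix is the product of the classes of its diagonal blocks, and $[1+UV]=[1+VU]$ for rectangular $U,V$. In particular there is a natural map $W(\cA)\to K_1(\cA)$.

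The sets $\{[a]:a\in\cA^\times,\ \|a-1\|<\varepsilon\}$ form a base at $1$ of a group topology. Let $\bK(\cA)$ be the quotient of $K_1(\cA)$ by their intersection. It is Hausdorff and complete. Indeed, a Cauchy sequence has a subsequence with successive quotients $[a_m]$, where $\|a_m-1\|<2^{-m}$, and $\prod a_m$ converges in $\cA^\times$. From now on $[M]$ denotes the class in $\bK(\cA)$.

Let $(\Omega,\mu)$ be a finite measure space. A \emph{step kernel} is a function $k:\Omega^2\to\cA$ that has a constant value $k_{rs}$ on each $\Omega_r\times\Omega_s$, for some finite measurable partition of $\Omega$. Put $\mu_s=\mu(\Omega_s)$ and
\[
M(k)=(\delta_{rs}+k_{rs}\mu_s).
\]
Let $\cB$ be the uniform closure of the step kernels. It is a Banach algebra under $(kj)(x,y)=\int k(x,z)j(z,y)\,d\mu(z)$, and we adjoin a unit to it. The key estimate is independent of the size of the partition.

\begin{Lem}\label{lem:est}
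If $k$ is a step kernel and $\varepsilon=\mu(\Omega)\sup\|k\|<1$, then $[M(k)]=[a]$ for some $a\in\cA^\times$ with $\|a-1\|\leq\varepsilon/(1-\varepsilon)$.
\end{Lem}
\begin{proof}
Put $\kappa=\sup\|k\|$ and $\sigma_r=\mu_1+\dots+\mu_r$. Gaussian elimination with the pivot $p_1=1+k_{11}\mu_1$ leaves a matrix of the same form, with
\[
k'_{rs}=k_{rs}-k_{r1}\mu_1p_1^{-1}k_{1s},\qquad \|k'_{rs}\|\leq\frac{\kappa}{1-\kappa\mu_1}.
\]
By induction the $r$th pivot satisfies $\|p_r-1\|\leq\kappa_r\mu_r<1$, where $\kappa_r=\kappa/(1-\kappa\sigma_{r-1})$. For $a=\prod p_r$ we get
\[
1+\|a-1\|\leq\prod_r\frac1{1-\kappa_r\mu_r}=\prod_r\frac{1-\kappa\sigma_{r-1}}{1-\kappa\sigma_r}=\frac1{1-\varepsilon}.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:Det}
There is a unique continuous homomorphism $\Det$ from the invertible elements of $1+\cB$ to $\bK(\cA)$ such that $\Det(1+k)=[M(k)]$ for step kernels. It satisfies
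\begin{gather}
\Det\big(1+\phi(x)k(x,y)\big)=\Det\big(1+k(x,y)\phi(y)\big),\label{eq:cyc}\\
\Det\big(1+u(x)v(y)\big)=\Big[1+\int vu\,d\mu\Big].\label{eq:rk1}
\end{gather}
Here $\phi$ is a bounded measurable scalar function, and $u,v$ are uniform limits of $\cA$-valued step functions. In each formula one side is defined if the other is.
\end{Prop}
\begin{proof}
Refining the partition replaces a matrix $1+VU$ by $1+UV$, where $U$ is the incidence matrix of the two partitions. So $[M(k)]$ depends only on $k$. On a common partition the map $1+k\mapsto M(k)$ is multiplicative. If $k$ is a step kernel and $(1+k)^{-1}=1+j$, then $j=-k+k^2+kjk$ is a step kernel too. Thus $\Det$ is a homomorphism on the invertible step elements.

Let $1+k$ be invertible and let step kernels $k_m$ tend to $k$. For large $m$ and $m'$ the element $(1+k_m)^{-1}(1+k_{m'})$ is $1$ plus a small step kernel. By Lemma~\ref{lem:est} the sequence $[M(k_m)]$ is Cauchy, and its limit is independent of the approximation. This defines $\Det$. Multiplicativity passes to the limit, and so does the estimate, which gives continuity.

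For step functions, \eqref{eq:cyc} and \eqref{eq:rk1} are instances of $[1+UV]=[1+VU]$. The general case follows by uniform approximation. The last assertion follows from $(1+UV)^{-1}=1-U(1+VU)^{-1}V$.
\end{proof}

For the dressing equation, let $\Omega$ be $\CC$ without the marked points, and let $\mu$ be $(1+|\lambda|^2)^{-2}$ times Lebesgue measure. With respect to $\mu$ the operator $K(n)$ has the kernel
\[
k(\lambda,\lambda')=-2i\,(1+|\lambda'|^2)^2K(\lambda,\lambda').
\]
It is continuous on $\hat\CC\times\hat\CC$, so it lies in $\cB$. At a regular point the resolvent kernel $-(1+K)^{-1}k(\cdot,\lambda')$ is also continuous. Hence $1+k$ is invertible in $1+\cB$, and we define the \emph{Fredholm determinant}
\[
D_F(n)=\Det(1+k)\in\bK(\cA).
\]

\begin{Th}\label{th:Fred}
Let $\cA$ be any unital complex Banach algebra. On a box of regular points, the image in $\bK(\cA)$ of the $\tau$-function of the solution \eqref{eq:Sdress} is, up to a constant factor,
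\begin{equation}\label{eq:main}
\tau(n)=D_F(n)\Big[\prod_{i<j}c_{ij}^{\,n_in_j}\Big],\qquad c_{ij}=\frac{L_j(\lambda_i^-)}{L_j(\lambda_i^+)}=c_{ji}.
\end{equation}
\end{Th}
\begin{proof}
The functions $L_i^{\pm1}$ are unbounded, so we introduce the weight $\omega=(\lambda-\lambda_i^+)(1+|\lambda|^2)^{-1/2}$. The scalar functions $\omega$, $\omega L_i$ and $\omega\eta_i$ are bounded. By the decay in $\lambda'$, the kernels $k/\omega(\lambda')$ and $T_ik/(\omega L_i)(\lambda')$ are continuous on $\hat\CC\times\hat\CC$. So \eqref{eq:cyc} gives
\[
D_F=\Det(1+\omega k\omega^{-1}),\qquad T_iD_F=\Det\big(1+(\omega L_i)(T_ik)(\omega L_i)^{-1}\big).
\]
Conjugating \eqref{eq:fact} by $\omega$ yields
\[
1+(\omega L_i)(T_ik)(\omega L_i)^{-1}=(1+\omega k\omega^{-1})\big(1+u(\lambda)v(\lambda')\big),
\]
with $u=\omega\chi_i$ and $v=k(\lambda_i^-,\cdot)/\omega$. Both are uniform limits of step functions, since $\chi_i-\eta_i$ and $v$ are continuous on $\hat\CC$. Also $\int vu\,d\mu=\nu_i(\chi_i)$. By \eqref{eq:rk1}, \eqref{eq:pivot} and \eqref{eq:Sdress},
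\[
\frac{T_iD_F}{D_F}=[-\chi_i(\lambda_i^-)]=[\rho_i]\Big[\prod_{j\neq i}c_{ij}^{-n_j}\Big].
\]
Hence the right side of \eqref{eq:main} satisfies $T_i\tau=\tau[\rho_i]$.
\end{proof}

\begin{Rem}
For $\cA=\Mat_d(\CC)$ the determinant identifies $\bK(\cA)$ with $\CC^\times$. Then $D_F$ is Fredholm's series for the $d\times d$ system, because both are continuous in the uniform norm and they agree on step kernels. So $\tau=D_F\prod_{i<j}c_{ij}^{\,dn_in_j}$, and $d=1$ is the theorem of \cite{tauQL}. For a finite von Neumann algebra with a trace, the Fuglede--Kadison determinant \cite{FK} is a continuous character of $\bK(\cA)$. It turns \eqref{eq:main} into a formula for a positive $\tau$-function.
\end{Rem}

\section{Reconstruction of the lattice from its $\tau$-function}\label{sec:rec}

In this Section $\cA=\Mat_d(\CC)$, and $\tau$ is the scalar function with $T_i\tau=\tau\det S_{ii}$ and $\tau(0)=1$. Equations \eqref{eq:S} are preserved by the \emph{gauge transformations} and by \emph{transposition},
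\[
S_{ij}\mapsto g_i(n_i)\,S_{ij}\,h_j(n_j),\quad g_i,h_j\in GL_d(\CC),\qquad\qquad S^t_{ij}=S_{ji}^T.
\]
They change $\tau$ only by functions of single variables. An \emph{equivalence} is a gauge transformation, possibly composed with transposition. These are its two \emph{types}.

The solutions on a finite box $B$ form a nonempty Zariski open subset $\cS_B$ of the space of Goursat data. It is defined over $\QQ$, and restriction to a smaller box is surjective. A solution on $\ZZ^N$ is \emph{generic} if on every finite box the entries of its Goursat data are algebraically independent over $\QQ$. All generic solutions satisfy the same polynomial relations over $\QQ$, namely those valid for all solutions. Genericity is preserved by translations, by permutations of directions and by restriction to coordinate sublattices.

The plan is to attach to a column of cubes an algebraic variety that determines the column (Lemma~\ref{lem:col}). A count of transcendence degrees then shows that $\tau$ determines this variety (Lemma~\ref{lem:count}).

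For $X,Y\in\Mat_d(\CC)$ put $E(X,Y)=\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$. Let $\cV$ be the span of the products of a minor of $X$ and a minor of $Y$, the empty minor being $1$. Up to sign, these products are the nonzero minors of $E(X,Y)$. The minors of a variable $2d\times2d$ matrix $M$ are linearly independent. By Laplace expansion, the polynomials $\det(M+E(X,Y))$ therefore span $\cV$ as $M$ varies. Fix $\ell=2\dim\cV$.

Let $N=3$ and let $S$ be generic. The \emph{column} over $(a,b)$ is the box $[a,a+1]\times[b,b+1]\times[0,\ell]$. On it put
\[
M_c=\begin{pmatrix}\alpha_c&\beta_c\\ \gamma_c&\delta_c\end{pmatrix}=\big(S_{ij}(a,b,c)\big)_{i,j=1,2},\qquad 0\leq c\leq\ell .
\]
By \eqref{eq:S},
\begin{equation}\label{eq:walk}
M_{c+1}=M_c-u_cr_c^{-1}v_c,\qquad u_c=\begin{pmatrix}S_{13}\\S_{23}\end{pmatrix},\quad v_c=(S_{31},S_{32}),\quad r_c=S_{33},
\end{equation}
with the entries taken at $(a,b,c)$. The matrices $M_0,u_c,v_c,r_c$ are the Goursat data of the column. Every $2d\times2d$ matrix is a sum of two of rank at most $d$, so the entries of $M_0,M_2,M_4,\dots$ are algebraically independent. Hence the polynomials
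\[
P_c(X,Y)=\det\big(M_c+E(X,Y)\big),\qquad 0\leq c\leq\ell,
\]
span $\cV$. In particular the entries of $X$ and $Y$ are linear combinations of them. So $P=(P_0,\dots,P_\ell)$ embeds $\CC^{2d^2}$ as a closed subvariety $Z\subset\CC^{\ell+1}$. The $\tau$-function gives one point of $Z$:
\begin{equation}\label{eq:point}
P_c(0,0)=\det M_c=\frac{\tau(a+1,b+1,c)}{\tau(a,b,c)}.
\end{equation}

We shall use Hua's theorem \cite{Wan}. For $d\geq2$, a bijection of $\Mat_d(\CC)$ that preserves the relation $\rank(X-\tilde X)=1$ in both directions has the form $X\mapsto AX^\sigma B+C$ or $X\mapsto A(X^\sigma)^TB+C$. Here $A,B$ are invertible and $\sigma$ is a field automorphism.

\begin{Lem}\label{lem:col}
Let $S,S'$ be generic solutions on $\ZZ^3$ with the same $\tau$. If $Z=Z'$ for some column, then $S$ and $S'$ are equivalent on that column.
\end{Lem}
\begin{proof}
\emph{Step 1: the parametrizations of $Z$.} There is a polynomial automorphism $\Phi$ of $\CC^{2d^2}$ with $P'\circ\Phi=P$. By \eqref{eq:point}, $\Phi(0)=0$.

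On a straight line contained in $Z$, every element of $\cV$ is an affine function. Apply this to the entries of $X$ and $Y$, to their $2\times2$ minors, and to the products $X_{rs}Y_{r's'}$. It follows that the line is the image of $\{(X+t\xi,Y)\}$ or $\{(X,Y+t\xi)\}$ with $\rank\xi=1$. Conversely, all these images are lines. So $\Phi$ permutes such rank-one lines.

At each point the directions of rank-one lines form two irreducible cones, which span the $X$ space and the $Y$ space. So $d\Phi$ preserves or exchanges these two spaces, and by continuity it does the same at all points. Transposing $S'$ replaces $P'(X,Y)$ by $P'(Y^T,X^T)$, so we may assume that it preserves them. Then $\Phi=(\Phi_1(X),\Phi_2(Y))$. Since $\Phi$ is polynomial, Hua's theorem gives
\[
\Phi(X,Y)=(A_1X^\sharp B_2,\ A_2Y^\flat B_1),
\]
where each of $\sharp,\flat$ is the identity or the transposition. For $d=1$ this is clear, and we take both to be the identity.

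\emph{Step 2: comparison of the matrices.} Put
\[
M''_c=\diag(A_1,A_2)^{-1}M'_c\diag(B_1,B_2)^{-1}.
\]
Then $\det(M''_c+E(X^\sharp,Y^\flat))$ is a constant multiple of
\[
P_c(X,Y)=(-1)^d\det(X+\beta_c)\det(Y+\gamma_c)\det\big(1-(X+\beta_c)^{-1}\alpha_c(Y+\gamma_c)^{-1}\delta_c\big).
\]
The terms of degree $2d$ show that the constant is $1$. Those of degree $2d-1$ give $\beta''_c=\beta_c^\sharp$ and $\gamma''_c=\gamma_c^\flat$. Now shift $X$ and $Y$ to remove $\beta_c$ and $\gamma_c$. The terms of degree $2d-2$ give
\[
\tr\big((X^{-1})^\sharp\alpha''_c(Y^{-1})^\flat\delta''_c\big)=\tr\big(X^{-1}\alpha_cY^{-1}\delta_c\big),
\]
that is, $(\alpha''_cV^\flat\delta''_c)^\sharp=\alpha_cV\delta_c$ for all $V$. For $d\geq2$ transposition is not of the form $V\mapsto CVC'$, so $\sharp=\flat$.

If both are the identity, put $\Sigma_c=M''_c$. Otherwise let $\Sigma_c$ be $(M''_c)^T$ with its two block rows and its two block columns exchanged. In both cases, for some $t_c\in\CC^\times$,
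\[
\Sigma_c=\begin{pmatrix}t_c\alpha_c&\beta_c\\ \gamma_c&t_c^{-1}\delta_c\end{pmatrix},\qquad \rank(\Sigma_{c+1}-\Sigma_c)=d .
\]

\emph{Step 3: $t_c$ is constant.} For $d=1$ this follows from $\det\alpha'_c=\det\alpha_c$. Let $d\geq2$, and put $H=(\gamma_{c+1}-\gamma_c)^{-1}$ and $s=t_{c+1}/t_c$. The rank conditions for $\Sigma$ and for $M$ give
\[
(t_{c+1}\alpha_{c+1}-t_c\alpha_c)H(t_{c+1}^{-1}\delta_{c+1}-t_c^{-1}\delta_c)=\beta_{c+1}-\beta_c=(\alpha_{c+1}-\alpha_c)H(\delta_{c+1}-\delta_c).
\]
Hence
\[
(s-1)\big(s\,\alpha_{c+1}H\delta_c-\alpha_cH\delta_{c+1}\big)=0 .
\]
By \eqref{eq:walk}, the entries of $\alpha_c,\alpha_{c+1},\delta_c,\delta_{c+1},H$ are algebraically independent. So the two products are not proportional, and $s=1$.

\emph{Step 4: conclusion.} If $\sharp=\flat$ were the transposition, then $\det\alpha_c=\det\alpha'_c$ would be a constant multiple of $\det\delta_c$. This contradicts the independence of $M_0$ and $M_2$. So $M'_c=gM_ch$ with block diagonal $g,h$ independent of $c$. Then $u'_c(r'_c)^{-1}v'_c=gu_cr_c^{-1}v_ch$. Both sides have rank $d$, so
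\[
u'_c=gu_ch_3(c),\qquad v'_c=g_3(c)v_ch,\qquad r'_c=g_3(c)r_ch_3(c)
\]
for some invertible $g_3(c),h_3(c)$. This is a gauge transformation of the Goursat data.
\end{proof}

\begin{Lem}\label{lem:count}
There is a column, depending only on $d$, on which $Z=Z'$ for any two generic solutions on $\ZZ^3$ with the same $\tau$.
\end{Lem}
\begin{proof}
Consider the box $[0,L]^2\times[0,\ell]$, and number its columns $p=1,\dots,L^2$ lexicographically. Its Goursat data consist of the pairs $W_p=(S_{12},S_{21})$ on the bottom faces of the columns, together with at most $CL$ further entries, where $C=d^2(2+5\ell)$. Let $F_p$ be the field generated over $\QQ$ by these further entries and by $W_1,\dots,W_p$. Let $z_p\in Z_p$ be the point \eqref{eq:point} of column $p$, and put $E_p=\QQ(z_1,\dots,z_p)\subset F_p$. The fields $E_p$ depend only on $\tau$.

For column $p$, the matrices $\alpha_0,\delta_0,u_c,v_c,r_c$ live in the boxes $[0,a+1]\times[0,b]\times[0,\ell]$ and $[0,a]\times[0,b+1]\times[0,\ell]$. So they are defined over $F_{p-1}$, and by \eqref{eq:walk} so is $M_c-E(W_p)$. The entries of $W_p$ are algebraically independent over $F_{p-1}$. Hence $Z_p$ is defined over $F_{p-1}$, and $z_p$ is a generic point of it over this field. In particular,
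\[
\operatorname{trdeg}(E_p/E_{p-1})\geq\operatorname{trdeg}\big(F_{p-1}(z_p)/F_{p-1}\big)=2d^2 .
\]
The sum of the left sides is at most $\operatorname{trdeg}F_{L^2}\leq2d^2L^2+CL$. Take $L>C$. Then $\operatorname{trdeg}(E_p/E_{p-1})=2d^2$ for some $p$. The same $p$ works for all generic solutions, because they satisfy the same relations.

Let $\mathcal Y\subset\CC^{\ell+1}$ be the zero set of the polynomials over $E_{p-1}$ that vanish at $z_p$. It has pure dimension $2d^2$. Its generic point $z_p$ is nonsingular, and so lies on only one irreducible component. Since $E_{p-1}\subset F_{p-1}$, we have $Z_p\subset\mathcal Y$. So $Z_p$ is that component, which depends only on $\tau$.
\end{proof}

The last lemma allows us to glue local equivalences.

\begin{Lem}\label{lem:rigid}
Restrict a generic solution to an elementary three-dimensional cube or to a coordinate plane. Its only equivalences with itself are the scalar gauges $g_i=t$, $h_i=t^{-1}$.
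\end{Lem}
\begin{proof}
Put $U_{ij}=S_{ij}S_{jj}^{-1}$. A gauge transformation fixing $S$ satisfies $g_iU_{ij}=U_{ij}g_j$. On a cube, $g_1$ commutes with $U_{12}U_{21}$ and $U_{13}U_{31}$. On a plane, $g_1(0)$ commutes with the values of $U_{12}U_{21}$ at $(0,0)$ and $(0,1)$. In each case these are two matrices with algebraically independent entries, which generate $\Mat_d(\CC)$. So $g_1$ is a scalar $t$. Invertibility of the $U_{ij}$ gives $g_i=t$ everywhere, and then $h_i=t^{-1}$.

The other type is excluded by the gauge invariants
\[
\frac{\det(S_{12}S_{23}S_{31})}{\det(S_{21}S_{32}S_{13})}\qquad\text{and}\qquad\frac{\det S_{12}(0,0)\det S_{12}(1,1)}{\det S_{12}(1,0)\det S_{12}(0,1)},
\]
which change under transposition when $S$ is generic.
\end{proof}

\begin{Th}\label{th:rec}
Let $N\geq3$ and $d\geq1$.

(i) Let $S$ be a generic $\Mat_d(\CC)$-valued solution on $\ZZ^N$. Every $\Mat_d(\CC)$-valued solution $S'$ on $\ZZ^N$ with the same $\tau$-function is gauge equivalent to $S$ or to $S^t$.

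(ii) Every rational function on $\cS_B$, defined over $\QQ$ and invariant under gauge transformations and transposition, is a rational function of finitely many values of $\tau$.
\end{Th}
\begin{proof}
\emph{Step 1: part (i) for generic $S'$ and $N=3$.} Apply Lemmas~\ref{lem:col} and~\ref{lem:count} after translating and permuting the directions. They show that $S$ and $S'$ are equivalent on any two cubes with a common face. By Lemma~\ref{lem:rigid} the type is the same everywhere. After transposing $S'$ if necessary, these equivalences are gauges.

Let $\mathcal G(n)$ be the set of tuples $(g_i,h_i)$ that take the matrix $S(n)$ to $S'(n)$. It is a single orbit of the scalar gauges. For each $k$ there is a bijection $\mathcal G(n)\to\mathcal G(n+e_k)$ that keeps $g_i,h_i$ for $i\neq k$. Around an elementary square in the directions $j,k$, these bijections keep $g_i$ for a third index $i$. As $g_i$ determines the tuple, they commute. So one element of $\mathcal G(0)$ propagates to all of $\ZZ^3$, with $g_i,h_i$ depending only on $n_i$.

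\emph{Step 2: part (i) for generic $S'$ and $N>3$.} By Step 1 there is an equivalence on each three-dimensional coordinate sublattice. Consider those through $n$ in the directions $\{1,i,j\}$, scaled to have the same $g_1$ at $n$. By Lemma~\ref{lem:rigid} they have the same type and agree on common planes. They therefore combine to an equivalence of the full matrices $S(n)$ and $S'(n)$, unique up to a scalar gauge.

By \eqref{eq:S}, its components with $i\neq k$ also relate the submatrices of $S(n+e_k)$ and $S'(n+e_k)$ with indices different from $k$. There are at least three such indices, so Lemma~\ref{lem:rigid} applies. Thus the type is constant, and we obtain the bijections $\mathcal G(n)\to\mathcal G(n+e_k)$ again. We conclude as in Step 1.

\emph{Step 3: part (ii).} Let $f$ be an invariant and $S$ a generic solution. Let $\mathbb K$ be the countable field generated by the values of $\tau$. If $\sigma$ is a field automorphism of $\CC$ fixing $\mathbb K$, then $\sigma S$ is a generic solution with the same $\tau$. By Steps 1 and 2, $\sigma(f(S))=f(\sigma S)=f(S)$. The fixed field of all such $\sigma$ is $\mathbb K$. So $f(S)=\Pi_1(\tau)/\Pi_2(\tau)$ for polynomials $\Pi_1,\Pi_2$ over $\QQ$, with $\Pi_2(\tau)\neq0$ at $S$. Since $S$ is generic, $f\,\Pi_2(\tau)=\Pi_1(\tau)$ holds identically.

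\emph{Step 4: part (i) in general.} Take a finite box $B$ with all sides of positive length. Form the quiver whose vertices are the edges of $B$ on the axes through its lowest corner. Each Goursat datum $S_{ij}$, $i\neq j$, gives an arrow $S_{ij}S_{jj}^{-1}$, with $S_{jj}$ taken on the axis at the same value of $n_j$. Two solutions are gauge equivalent on $B$ exactly when these quiver representations are isomorphic.

Let $f$ be a $\QQ$-linear combination of traces along cycles, and put $f^t(S)=f(S^t)$. Both are regular functions on $\cS_B$. By Step 3, $f+f^t$ and $ff^t$ take the same values at $S$ and $S'$. So $f(S')$ equals $f(S)$ or $f(S^t)$. A vector space is not the union of two proper subspaces, so one of these alternatives holds for all $f$.

Traces along cycles determine a representation up to semisimplification \cite{LP}. The representations of $S$ and $S^t$ are simple, because their arrows are invertible and two cycles at a vertex generate $\Mat_d(\CC)$. So $S'$ is equivalent to $S$ on $B$. By Lemma~\ref{lem:rigid}, the equivalences on an increasing sequence of boxes can be scaled to extend one another.
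\end{proof}

It remains to see that the dressing method produces generic solutions. The bounds \eqref{eq:decay} make the $\bar\partial$ data a Fr\'echet space.

\begin{Cor}\label{cor:rec}
Let $N\geq3$. For all $\Mat_d(\CC)$-valued $R_0$ outside a meagre set, every $n\in\ZZ^N$ is regular, and the scalar function $D_F(n)$ determines the solution \eqref{eq:Sdress} up to gauge and transposition.
\end{Cor}
\begin{proof}
By Theorems~\ref{th:Fred} and~\ref{th:rec} it suffices to show that the solution is generic. By Fredholm's formulas, $D_F(n)$ and $D_F(n)S_{ij}(n)$ are entire functions of $R_0$, and $D_F(n)=1$ at $R_0=0$. A nonzero entire function has a nowhere dense zero set, and genericity imposes countably many conditions. So it is enough to show that the map from $R_0$ to the Goursat data of a finite box has a surjective differential at $R_0=0$.

Up to a nonzero constant, the differential of $S_{ij}(n)$ is the integral of $R_0(\zeta,\lambda')$ against
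\[
\theta_{ijn}(\zeta,\lambda')=\frac{G(\lambda';n)\,\eta_j(\lambda')}{G(\zeta;n)\,(\lambda_i^--\zeta)} .
\]
We must show that these functions are linearly independent. After removing a common factor we may take the lowest corner to be $0$. Then $n\geq0$ is supported on $\{i,j\}$.

In a nontrivial linear relation choose a term $\theta_{ijn}$ with $\sum_kn_k$ maximal. Its Laurent expansion contains $(\zeta-\lambda_i^-)^{-n_i-1}(\lambda'-\lambda_j^+)^{-n_j-1}$. A term $\theta_{i'j'n'}$ can contain this monomial only if
\[
n'_i+\delta_{ii'}\geq n_i+1\qquad\text{and}\qquad n'_j+\delta_{jj'}\geq n_j+1 .
\]
By maximality this forces $n'=n$, $i'=i$ and $j'=j$. So the monomial cannot cancel, which is a contradiction.
\end{proof}

\section{Conclusion and remarks}

The identity between the $\tau$-function and the Fredholm determinant does not require commutative coefficients. What must be commutative is the group in which $\tau$ takes its values. For matrix coefficients this generically costs no information. For example, embed the quaternions in $\Mat_2(\CC)$. Goursat data with algebraically independent real coordinates are then generic, and $T_i\tau/\tau=|\rho_i|^2$. So Theorem~\ref{th:rec} applies to quaternionic lattices through a single positive function.

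The restrictions in Theorem~\ref{th:rec} are needed. For $N=2$ the function $\tau$ records only $\det(1-q_{12}q_{21})$ and functions of single variables. Some genericity is necessary, since a block triangular solution has the same $\tau$ as its block diagonal part. By Lemma~\ref{lem:rigid} the ambiguity of transposition is real.

Two questions remain. The proof of Theorem~\ref{th:rec}(ii) gives no explicit formulas for the invariants in terms of $\tau$. Also, for a general Banach algebra Theorem~\ref{th:Fred} identifies only the image of the universal $\tau$-function in $\bK(\cA)$, and we do not know when the determinant can be lifted to $W(\cA)$.

\end{document}
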